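\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\definition}{\medskip\noindent{\bf Definition:}\hspace{1mm}}
\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\OL}{\mathcal{O}L}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}

\title{\vspace{-0.7cm}Trivial subproducts in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Olson constant $\OL(G)$ of a finite group $G$ is the smallest $t$ such that any $t$ distinct elements of $G$ include a nonempty subset whose product, in a suitable order, is the identity. Allowing repeated elements leads to the Davenport constant $\dd(G)$. Pohoata and Zakharov determined $\OL(\F_p^d)$ asymptotically, but for non-abelian groups both constants are understood only in special families.

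We give formulas for both constants for every finite group whose order has no small prime factor, with an error of at most $\eps\, e(G)+|G|^{\eps}$, where $e(G)$ is the largest order of an element. In particular,
$$\OL(G)=(n-1+o(1))p$$
for every group of order $p^n$ and exponent $p$, when $n$ is fixed and $p\to\infty$. We also prove that $\dd(G)=O_\eps(e(G)+|G|^\eps)$ for all finite groups, and establish a non-abelian version of the Alon--Dubiner theorem.
\end{abstract}

\section{Introduction}

For a finite multiset $S$ of elements of a finite group $G$, let
$$\Pi(S):=\{g_1g_2\cdots g_k \ |\ \{g_1,\ldots,g_k\}\subset S,\ k\ge 0\}$$
be the set of products of its submultisets, taken in all possible orders. We say that $S$ is \emph{product-one free} if no such product with $k\ge1$ is the identity. The (small) \emph{Davenport constant} $\dd(G)$ is the largest size of a product-one free multiset, and the \emph{Olson constant} $\OL(G)$ is one more than the largest size of a product-one free set.

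For abelian groups these quantities have been studied since the 1960s. If $G$ has invariant factors $n_1,\ldots,n_r$, then $\dd(G)\ge\sum(n_i-1)$, and Olson \cite{Ols69} proved that equality holds for $p$-groups. For $(\Z/n)^r$ with $r$ fixed, Girard \cite{Gir18} showed that the bound is asymptotically sharp. Gao, Geroldinger, Wang and Zeng \cite{GGWZ} recently proved that it is exact for large $n$, although it fails in large rank. Wang \cite{Wang} found abelian groups of bounded rank in which it fails by a positive proportion of the exponent. The problem for sets goes back to Erd\H{o}s and Heilbronn \cite{EH64}. After work of Gao, Ruzsa and Thangadurai \cite{GRT04} for $d=2$ and of Nguyen and Vu \cite{NV12} for $d=3$, Pohoata and Zakharov \cite{PZ} proved that
\begin{equation}\label{pz}
\OL(\F_p^d)=(d-1+o(1))p
\end{equation}
for every fixed $d$.

Much less is known without commutativity. There are general bounds in terms of the order, such as $\OL(G)=O(\sqrt{|G|})$, due to Olson \cite{Ols75}, and $\dd(G)\le|G|/2$ for non-cyclic $G$, due to Olson and White \cite{OW77}. For $p$-groups, Dimitrov \cite{Dim04} bounded $\dd(G)$ by the Loewy length of $\F_p[G]$. Sharp or nearly sharp results have been obtained one family at a time; see for example \cite{Bass07,GG13,Vol}.

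Our main result shows that, away from small primes, a single construction accounts for both constants. A \emph{tower} in $G$ is a chain of subgroups $H_0\le H_1\le\ldots\le H_k\le G$, together with surjective homomorphisms $\varphi_i:H_i\to\Z/m_i$ such that $m_i\ge2$ and $H_{i-1}\le\ker\varphi_i$. Its \emph{length} is $\sum_i(m_i-1)$. Let $\dd^*(G)$ be the largest length of a tower. Let $\dd^*_h(G)$ be the largest length of a tower with $|H_0|\ge h$, or $0$ if $|G|<h$. Finally, let $e(G)$ be the largest order of an element of $G$, so that $\dd^*(G)\ge e(G)-1$.

\begin{theorem}\label{main}
For every $\eps>0$ there are $P$ and $\delta>0$ such that every finite group $G$ whose order has no prime factor below $P$ satisfies
\begin{align*}
\dd^*(G)\ \le\ \dd(G)\ &\le\ \dd^*(G)+\eps\, e(G)+|G|^\eps,\\
\dd^*_{e(G)}(G)\ <\ \OL(G)\ &\le\ \dd^*_{\delta e(G)}(G)+\eps\, e(G)+|G|^\eps.
\end{align*}
\end{theorem}

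For a $p$-group with $p>1/\delta$, the two main terms in the second line are equal. So fix $n$, let $p\to\infty$, and let $G$ have order $p^n$ and exponent $q$. Then
$$\dd(G)=(k+o(1))q\qquad\text{and}\qquad \OL(G)=(k'+o(1))q,$$
where $k$ is the largest number of factors $\Z/q$ in a tower, and $k'$ is the same maximum over towers with $|H_0|\ge q$. If $q=p$ then $k'=n-1$, so \eqref{pz} holds for every group of exponent $p$. For larger exponents the commutator structure changes the answer. For instance, the kernel of $\mathrm{SL}_2(\Z/p^3)\to\mathrm{SL}_2(\Z/p)$ has the same order and exponent as $(\Z/p^2)^3$, but it has $(k,k')=(2,1)$ rather than $(3,2)$. These values are attained by its upper triangular subgroup, and cannot be exceeded because its abelianization has exponent $p$.

For abelian groups $\dd^*(G)=\sum(n_i-1)$, so the examples in \cite{Wang} show that the hypothesis on small primes cannot be removed from Theorem \ref{main}. Without this hypothesis we still obtain the order of magnitude.

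\begin{theorem}\label{linear}
For every $\eps>0$ there is $L$ such that $\dd(G)\le L\,(e(G)+|G|^\eps)$ for every finite group $G$.
\end{theorem}

The method also applies when the number of terms is prescribed. Alon and Dubiner \cite{AD95} proved that the Erd\H{o}s--Ginzburg--Ziv constant of $(\Z/n)^d$ is linear in $n$ for fixed $d$. The following is a non-abelian counterpart.

\begin{theorem}\label{egz}
For every $C\ge1$ there are $P$ and $L$ with the following property. Let $G$ have exponent $q$, and suppose that $|G|\le q^C$ and that $|G|$ has no prime factor below $P$. Then every multiset of at least $Lq$ elements of $G$ contains exactly $q$ terms whose product, in some order, is the identity.
\end{theorem}

Theorems \ref{main} and \ref{linear} are informative when $e(G)$ is at least a fixed power of $|G|$. This holds, for example, when $|G|$ is a product of boundedly many primes. They do not give exact values, and our proof does not give an explicit $P$.

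Section 2 develops the tools, Section 3 proves Theorem \ref{main}, and Section 4 deduces the other two theorems.

Here is an outline of the argument. We first pass to a subgroup which the given multiset generates robustly, a step that plays the role of the tube decomposition in \cite{PZ}. We then aim to show that the subproducts cover this entire subgroup. A greedy expansion, in the tradition of \cite{Ols75,AD95,PZ}, shows that a small random part of the multiset already produces a set of positive density. The growth estimates needed for this come from a theorem of Breuillard and Tointon \cite{BT16}, which is our one deep input. In the absence of small primes, every irreducible representation of bounded dimension is one-dimensional, so a product of three dense sets contains a translate of an ordinary Bohr set. It remains to steer into this Bohr set with the unused terms, which is a commutative problem in a torus of bounded dimension. We solve it with a covering lemma for zonotopes from \cite{GGWZ}. The only possible obstruction is a quotient $(\Z/m)^j$ in which fewer than about $jm$ terms are nonzero, and such quotients are exactly what a tower records.

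\section{Preliminaries}

Sizes of multisets are counted with multiplicity. For a subgroup $K$, we write $S\cap K$ and $S\setminus K$ for the multisets of terms of $S$ inside and outside $K$. If $S_1$ and $S_2$ are disjoint parts of $S$, then $\Pi(S_1)\Pi(S_2)\subset\Pi(S)$. We write $\T=\R/\Z$ and give $\T^l$ the sup metric.

For real numbers $C\ge1$ and $N\ge2$, we call $G$ a \emph{$(C,N)$-group} if $e(G)\le N$ and $|G|\le N^C$. Subgroups inherit this property. We think of $C$ as fixed and of $N$ as large. For $i\ge1$ put
$$f(i):=N\cdot\min\{1,i/N\}^{1/10},$$
so that $N^{9/10}\le f(i)\le N$.

\definition A multiset $S$ in a $(C,N)$-group $G$ is \emph{$\eta$-generating} if $|S\setminus K|\ge\eta f([G:K])$ for every proper subgroup $K$. It is \emph{$(\eps,\delta)$-abundant} if
$$|S\setminus\ker\psi|\ge(1+\eps)jm$$
for every surjective homomorphism $\psi:G\to(\Z/m)^j$, with $m\ge2$ and $j\ge1$, which takes the same value on at least $\delta N$ terms of $S$.

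\subsection{Passing to a subgroup}

Suppose that integers $i_1,\ldots,i_k\ge2$ have product at most $N^C$. At most $2C$ of them are at least $\sqrt N$. There are at most $C\log_2N$ others, and they satisfy $f(i_t)\le N^{19/20}$. So for $N$ large in terms of $C$,
\begin{equation}\label{chain}
f(i_1)+\ldots+f(i_k)\le3CN.
\end{equation}
The moduli of a tower satisfy $m_i\le e(G)\le N$, hence $m_i\le f(m_i)$, and their product is at most $|G|$. Therefore every $(C,N)$-group has
\begin{equation}\label{towerbound}
\dd^*(G)\le3CN.
\end{equation}

\begin{lemma}\label{descent}
Let $G$ be a $(C,N)$-group with $N$ large in terms of $C$. Let $\eta>0$, and let $w$ be a nonnegative function on the subgroups of $G$. For every multiset $S$ in $G$ there is a subgroup $H$ with $|S\setminus H|\le w(G)+3C\eta N$ such that
$$|(S\cap H)\setminus K|\ge w(H)-w(K)+\eta f([H:K])$$
for all proper subgroups $K$ of $H$.
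\end{lemma}

\begin{proofof}{Lemma \ref{descent}}
Start with $H=G$, and replace $H$ by $K$ whenever some $K$ violates the inequality. When the process stops, add up the numbers of terms lost at each step. The values of $w$ telescope, and the remaining sum is bounded by \eqref{chain}.
\end{proofof}

We will repeatedly divide a multiset into parts that inherit its properties.

\begin{lemma}\label{split}
Let $G$ be a $(C,N)$-group with $N$ large in terms of $C$ and $\eta$, and let $S$ be $\eta$-generating. If $\alpha_1,\ldots,\alpha_s\ge N^{-1/10}$ have sum at most $1$, then there are disjoint $S_1,\ldots,S_s\subset S$ such that
$$|S_i\setminus K|\ge(1-N^{-1/10})\,\alpha_i\,|S\setminus K|$$
for all $i$ and all proper subgroups $K$. In particular, $S_i$ is $(\alpha_i\eta/2)$-generating.
\end{lemma}

\begin{proofof}{Lemma \ref{split}}
Place each term independently in $S_i$ with probability $\alpha_i$. We have $|S\setminus K|\ge\sqrt N$, so by the Chernoff bound each inequality fails with probability at most $\exp(-N^{1/5}/2)$. A union bound finishes the proof, since $s\le N^{1/10}$ and $G$ has at most $|G|^{\log_2|G|}$ subgroups.
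\end{proofof}

\subsection{From generation to density}

The goal of this subsection is the following statement, which needs no assumption on the primes dividing $|G|$.

\begin{proposition}\label{dense}
For all $C\ge1$ and $\eta>0$ there is $\beta>0$ such that, for $N$ large in terms of $C$ and $\eta$, every $\eta$-generating multiset $S$ in a $(C,N)$-group $G$ satisfies $|\Pi(S)|\ge\beta|G|$. Moreover, there is $\eta_0=\eta_0(C)$ such that one may take $\beta=2/3$ when $\eta=\eta_0$.
\end{proposition}

We rely on the description of finite groups of large diameter by Breuillard and Tointon \cite{BT16}, which rests on the structure theorem for approximate groups \cite{BGT12}. Given a generating set $X$, balls and diameters refer to the word metric of $X\cup X^{-1}$, and balls are centered at the identity.

\begin{lemma}[Breuillard--Tointon]\label{bt}
For every $\kappa>0$ there is $A_0\ge1$ such that the following holds. Let $K$ be a finite group whose diameter $\gamma$ with respect to some generating set satisfies $\gamma\ge|K|^\kappa$. Then
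\begin{enumerate}
\item[(i)] for every integer $1\le r\le\gamma$, the ball of radius $r$ has at least $A_0^{-1}(r/\gamma)^{A_0}|K|$ elements;
\item[(ii)] some subgroup of $K$ of index at most $A_0$ has a cyclic quotient of order at least $\gamma/A_0$.
\end{enumerate}
\end{lemma}

Take $\kappa=1/(2C)$, put $A=2A_0$, and define
$$r(b):=ANb^{1/A}+\sqrt N.$$
Then, for every $(C,N)$-group $K$, every generating set of $K$ and every $0<b\le1$,
\begin{equation}\label{growth}
\text{the ball of radius $r(b)$ has at least $b|K|$ elements.}
\end{equation}
This is clear if $\gamma\le\sqrt N$. Otherwise Lemma \ref{bt} applies, and (ii) gives $\gamma\le A_0e(K)\le A_0N$. The integer $\lceil2A_0Nb^{1/A_0}\rceil$ is at most $r(b)$. Either it exceeds $\gamma$, or by (i) the ball of this radius has at least $A_0^{-1}2^{A_0}b|K|\ge b|K|$ elements.

The next lemma turns growth of balls into growth of subproducts. The averaging step is the isoperimetric argument of Coulhon and Saloff-Coste \cite{CS93}.

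\begin{lemma}\label{greedy}
There is $A'=A'(C)$ such that the following holds for $N$ large in terms of $C$. For every multiset $S$ in a $(C,N)$-group and every $0<\beta\le2/3$, there is $R\subset S$ with
$$|R|\le A'N\beta^{1/A}+N^{2/3}$$
such that $\Pi(R)$ contains at least $\beta|K|$ elements of some right coset of $K=\langle S\setminus R\rangle$.
\end{lemma}

\begin{proofof}{Lemma \ref{greedy}}
We build $R$ one term at a time. Along the way we keep a set $B\subset\Pi(R)$ contained in a right coset of the current group $K=\langle S\setminus R\rangle$, and we write $b=|B|/|K|$. Initially $R=\emptyset$ and $B=\{1\}$, so $b\ge N^{-C}$.

Suppose that $b<\beta$. By \eqref{growth}, the ball of radius $r=r(4b/3)$ in $K$ with respect to $S\setminus R$ has at least $4|B|/3$ elements. Since $\sum_{g\in K}|gB\cap B|=|B|^2$, some $g$ in this ball satisfies $|gB\setminus B|\ge|B|/4$. The function $g\mapsto|gB\setminus B|$ is subadditive and invariant under inversion. Hence some term $x$ of $S\setminus R$ has $|xB\setminus B|\ge|B|/(4r)$.

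Move $x$ to $R$ and replace $B$ by $B\cup xB$. If this makes $K$ smaller, keep only the part of $B$ in a right coset of the new $K$ where it is densest. Altogether, $b$ is multiplied by at least $1+1/(4r)$.

For each $i\ge0$, the process therefore takes at most $4r(2^{1-i}\beta)+1$ steps while $2^{-i-1}\beta\le b<2^{-i}\beta$. Summing over $0\le i\le C\log_2N$ gives the bound on $|R|$.
\end{proofof}

The subgroup in Lemma \ref{greedy} may be proper, so we also need to reach all of its cosets.

\begin{lemma}\label{cosets}
For every $\eta>0$ there is $\theta=\theta(\eta)\in(0,1/2]$ such that the following holds for $N$ large in terms of $C$ and $\eta$. If $S$ is $\eta$-generating in a $(C,N)$-group $G$ and $[G:K]\le\theta N$, then $\Pi(S)K=G$.
\end{lemma}

\begin{proofof}{Lemma \ref{cosets}}
Choose $\theta\le1/2$ such that $2^{j+1}\theta^{(2/5)2^j}\le\eta$ for all $j\ge1$. Let $s=\lfloor\log_2\log_2N\rfloor+1$. By Lemma \ref{split} there are disjoint $S_1,\ldots,S_s\subset S$ such that $S_j$ is $2^{-j-1}\eta$-generating.

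We define subgroups $K_0=K,K_1,K_2,\ldots$ and write $t_j=[G:K_j]/N$. Given $K_{j-1}$, start with $B=K_{j-1}$, and replace $B$ by $B\cup xB$ as long as some unused term $x$ of $S_j$ enlarges it. The set $B$ is always a union of left cosets of $K_{j-1}$, so at most $t_{j-1}N$ terms are used. Let $K_j$ be generated by the unused terms of $S_j$. The final set $B$ contains $1$ and satisfies $K_jB=B$, so
\begin{equation}\label{climb}
K_j\subset\Pi(S_j)K_{j-1}.
\end{equation}

Suppose that $K_1,\ldots,K_s$ are all proper. Every term of $S_j$ outside $K_j$ was used, so
$$2^{-j-1}\eta\min\{1,t_j\}^{1/10}\le t_{j-1}.$$
If $t_{j-1}\le\theta^{2^{j-1}}$, the choice of $\theta$ now gives $t_j\le\theta^{2^j}$. Since $t_0\le\theta$, we obtain $t_s\le2^{-2^s}<1/N$, which is impossible. Thus $K_j=G$ for some $j$, and iterating \eqref{climb} gives $G=\Pi(S_j)\cdots\Pi(S_1)K$.
\end{proofof}

\begin{proofof}{Proposition \ref{dense}}
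By Lemma \ref{split}, $S$ has two disjoint $(\eta/4)$-generating parts $S_1$ and $S_2$. Let $\theta=\theta(\min\{1,\eta/4\})$, and choose $\beta\le2/3$ with
$$A'\beta^{1/A}\le\eta\,\theta^{1/10}/8.$$
For $\eta\ge4$ the number $\theta$ does not depend on $\eta$, so $\beta=2/3$ is admissible once $\eta$ is large in terms of $C$.

Apply Lemma \ref{greedy} to $S_1$. We obtain $R$, the subgroup $K=\langle S_1\setminus R\rangle$, and a set $B\subset\Pi(R)\cap Ky$ of size at least $\beta|K|$, for some $y\in G$. For large $N$,
$$|S_1\setminus K|\le|R|<\frac\eta4f(\theta N),$$
and therefore $[G:K]\le\theta N$. By Lemma \ref{cosets}, $\Pi(S_2)$ contains a representative $t$ of each left coset of $K$. The sets $tB\subset tKy$ are pairwise disjoint and lie in $\Pi(S)$, so $|\Pi(S)|\ge\beta|G|$.
\end{proofof}

\subsection{Subsums in a torus}

We now turn to the commutative part of the argument, which is the source of the sharp constant.

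\begin{proposition}\label{torus}
For all $C,l\ge1$ and $\eta,\eps,\rho>0$ there are $P$ and $\delta>0$ such that the following holds. Let $G$ be a $(C,N)$-group whose order has no prime factor below $P$, and let $S$ be $\eta$-generating and $(\eps,\delta)$-abundant. Then for every homomorphism $\chi:G\to\T^l$, each point of $\chi(G)$ is within distance $\rho$ of $\chi(\Pi(S))$.
\end{proposition}

We use the following covering lemma of Gao, Geroldinger, Wang and Zeng \cite[Section 4.1]{GGWZ}.

\begin{lemma}[Gao--Geroldinger--Wang--Zeng]\label{zonotope}
Let $V\subset\Z^j$ be finite, and let $\lambda_v\ge0$ for $v\in V$. Suppose that
$$\sum_{v\in V\setminus W}\lambda_v>j-\dim W$$
for every proper rational subspace $W$ of $\R^j$. Then $\sum_{v\in V}[0,\lambda_v]v+\Z^j=\R^j$.
\end{lemma}

\begin{proofof}{Proposition \ref{torus}}
Suppose not, and take a sequence of counterexamples with $P\to\infty$ and $\delta\to0$. The groups are nontrivial, so $N\ge P$ also tends to infinity. We suppress the index of the sequence. All limits and asymptotic notation refer to a fixed nonprincipal ultrafilter, and ``eventually'' means for a set of indices in this ultrafilter. A sequence of subsets of a torus is \emph{asymptotically dense} if, for each fixed $\tau>0$, it is eventually $\tau$-dense.

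Let $\Lambda$ be the group of all $a\in\Z^l$ for which $a\cdot\chi$ is eventually trivial. If $ka\in\Lambda$ for some integer $k\ne0$, then $a\in\Lambda$, because $k$ is eventually coprime to $|G|$. So the annihilator of $\Lambda$ is a subtorus, and it eventually contains $\chi(G)$. Replacing $\T^l$ by this subtorus and adjusting $\rho$, we may assume that
\begin{equation}\label{nondeg}
\text{$a\cdot\chi$ is eventually nontrivial for each nonzero $a\in\Z^l$.}
\end{equation}
We will show that $\chi(\Pi(S))$ is eventually $\rho$-dense in $\T^l$, which is a contradiction.

\medskip
\emph{Reduction to small vectors.} Let $E$ be the set of points $t\in\T^l$ such that, for each neighborhood of $t$, the number of terms of $S$ mapped into it tends to infinity. Let $U$ be the closed subgroup generated by $E$. A closed subsemigroup of a compact group is a subgroup, so finite sums of elements of $E$ are dense in $U$. Choose finitely many such sums forming a $(\rho/4)$-net of $U$, and approximate their summands by distinct terms of $S$. This gives $R\subset S$ of bounded size such that each point of $U$ is within $\rho/2$ of $\chi(\Pi(R))$.

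By compactness, for each fixed $\tau>0$ only boundedly many terms have image at distance at least $\tau$ from $U$. Obtain $S'$ from $S$ by deleting $R$ and the $\lfloor\sqrt N\rfloor$ terms whose images are farthest from $U$. Identify $\T^l/U$ with a torus $\T^k$. The images of the terms $g\in S'$ in $\T^k$ then have representatives $x_g\in\R^k$ with $\max|x_g|\to0$. It suffices to prove that the subsums of the $x_g$ are asymptotically dense modulo $\Z^k$.

Let $Z=\sum_{g\in S'}[0,1]x_g$. Every point of $Z$ has a representation with at most $k$ fractional coefficients, so it is within $k\max|x_g|=o(1)$ of a subsum. It is therefore enough to prove the following claim, and to apply it with $c=1$ and $\pi$ the identity.

\medskip
\noindent{\bf Claim.} \emph{For every fixed surjective linear map $\pi:\Z^k\to\Z^j$ and every fixed $c>1/(1+\eps)$, the set $c\,\pi Z$ is asymptotically dense modulo $\Z^j$.}
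\medskip

We use induction on $j$. The case $j=0$ is trivial.

\medskip
\emph{The unbounded case.} Suppose that $\pi Z$ contains points $z$ with $|z|\to\infty$, and let $u=\lim z/|z|$. Let $W$ be the smallest rational subspace containing $u$. The ray through $u$ is dense in the subtorus $W/(W\cap\Z^j)$. Fix $c'>0$ with $c-c'>1/(1+\eps)$. The set $c'\pi Z$ contains the segment from $0$ to $c'z$. So for each fixed $\tau>0$, it eventually comes within $\tau$ of every point of this subtorus. By induction, $(c-c')\pi Z$ is asymptotically dense modulo $W+\Z^j$. The claim follows, since $c\,\pi Z=c'\pi Z+(c-c')\pi Z$.

\medskip
\emph{The bounded case.} Otherwise, the vectors $y_g=\pi x_g$ satisfy
\begin{equation}\label{bounded}
\sum_{g\in S'}|y_g|=O(1).
\end{equation}
Let $\psi:G\to\T^j$ be the homomorphism induced by $\chi$ and $\pi$, and let $m$ be the exponent of its image. The image is abelian, so it has an element of order $m$, and $m\le e(G)\le N$. The vectors $v_g=my_g$ are integral.

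Fix a nonzero $a\in\Z^j$. By \eqref{nondeg}, the character $a\cdot\psi$ has some order $m_a$ with $1<m_a\le m$. Since $S$ is $\eta$-generating, at least $\eta f(m_a)/2$ terms of $S'$ lie outside its kernel. Each of them has $|a\cdot y_g|\ge1/m_a$. By \eqref{bounded},
$$(N/m_a)^{9/10}=f(m_a)/m_a=O(1),$$
so $m_a\gg N$. Consequently
\begin{equation}\label{many}
m\asymp N\qquad\text{and}\qquad|\{g\in S' \ |\ a\cdot v_g\ne0\}|\gg N,
\end{equation}
where the last implied constant may depend on $a$.

For nonzero $v\in\Z^j$, let $n_v$ be the number of terms of $S'$ with $v_g=v$, and put $\lambda_v=\lim n_v/m$. By \eqref{bounded}, $\sum_{|v|\ge M}n_v/m=O(1/M)$ uniformly in $M\ge1$. Hence $\sum\lambda_v<\infty$, and for every subspace $W$,
\begin{equation}\label{limit}
\sum_{v\notin W}\lambda_v=\lim\frac1m\,|\{g\in S'\ |\ v_g\notin W\}|.
\end{equation}

By \eqref{many} and \eqref{limit}, the vectors with $\lambda_v>0$ do not lie in a rational hyperplane. Choose $j$ independent ones. Their determinant is a fixed nonzero integer, so it is eventually coprime to $m$. Thus $\psi$ maps $G$ \emph{onto} $(m^{-1}\Z/\Z)^j\cong(\Z/m)^j$. Moreover, $\psi$ takes one value on $\gg N$ terms of $S$, which is eventually more than $\delta N$.

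Let $W$ be a rational subspace of codimension $j'\ge1$. Composing $\psi$ with the map induced by $\Z^j\to\Z^j/(W\cap\Z^j)\cong\Z^{j'}$, we get a surjection $G\to(\Z/m)^{j'}$ which again takes one value on at least $\delta N$ terms. Since $S$ is abundant, at least $(1+\eps)j'm$ terms lie outside its kernel. All but $o(m)$ of them belong to $S'$, and these have $v_g\notin W$. So \eqref{limit} gives
$$\sum_{v\notin W}\lambda_v\ge(1+\eps)j'.$$
Choose a finite set $V$ of nonzero vectors with $c\sum_{v\notin V}\lambda_v<c(1+\eps)-1$. The weights $c\lambda_v$, $v\in V$, then satisfy the hypothesis of Lemma \ref{zonotope}. Finally, $c\,\pi Z$ contains $\sum_{v\in V}[0,cn_v/m]v$, which converges to $\sum_{v\in V}[0,c\lambda_v]v$. This proves the claim, and with it the proposition.
\end{proofof}

\subsection{From density to covering}

Combining the two preceding subsections gives our main tool.

\begin{proposition}\label{cover}
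For all $C\ge1$, $\eta>0$ and $0<\eps\le1$ there are $P$ and $\delta>0$ such that the following holds. Let $G$ be a nontrivial $(C,N)$-group whose order has no prime factor below $P$. If $S$ is $\eta$-generating and $(\eps,\delta)$-abundant, then $\Pi(S)=G$, and $S$ is not product-one free.
\end{proposition}

The link is Bogolyubov's argument, in the non-abelian form familiar from the work of Gowers \cite{Gow08}.

\begin{lemma}\label{bohr}
For every $\beta>0$ there are $l$ and $\rho>0$ with the following property. Suppose that all prime factors of $|G|$ exceed $l$, and let $B_1,B_2,B_3\subset G$ each have at least $\beta|G|$ elements. Then there are a homomorphism $\chi:G\to\T^l$ and an element $g_0\in G$ such that $B_1B_2B_3$ contains every $g$ for which $\chi(g)$ is within $\rho$ of $\chi(g_0)$.
\end{lemma}

\begin{proofof}{Lemma \ref{bohr}}
Put $\tau=\beta^3/5$, $l=\lceil\tau^{-2}\rceil$ and $\rho=\tau/3$. For an irreducible unitary representation $\sigma$ of dimension $d_\sigma$, let $b_i(\sigma)=|G|^{-1}\sum_{x\in B_i}\sigma(x)$. The normalized convolution $F=1_{B_1}*1_{B_2}*1_{B_3}$ is supported on $B_1B_2B_3$, and
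$$F(g)=\sum_\sigma d_\sigma\operatorname{tr}\big(b_1(\sigma)b_2(\sigma)b_3(\sigma)\sigma(g)^{-1}\big).$$
Parseval's identity gives $\sum_\sigma d_\sigma\|b_i(\sigma)\|_{HS}^2\le1$. By the Cauchy--Schwarz inequality, the representations with $\|b_1(\sigma)\|_{op}\le\tau$ contribute at most $\tau$ in absolute value. The dimensions of the other representations add up to at most $l$. Since $d_\sigma$ divides $|G|$, they are all one-dimensional. Adding trivial characters if necessary, we assemble them into a homomorphism $\chi:G\to\T^l$.

Choose $g_0$ with $F(g_0)\ge\beta^3=5\tau$. If $\chi(g)$ is within $\rho$ of $\chi(g_0)$, then $|F(g)-F(g_0)|\le2\tau+2\pi\rho<5\tau$, and so $F(g)>0$.
\end{proofof}

\begin{proofof}{Proposition \ref{cover}}
Since $N\ge e(G)\ge P$, we may assume that $N$ is large. Let $\alpha=\eps/25$, and apply Lemma \ref{split} with proportions $1-4\alpha,\alpha,\alpha,\alpha,\alpha$ to obtain parts $S_0,\ldots,S_4$. All five are $(\alpha\eta/2)$-generating. The part $S_0$ is also $(\eps/2,\delta)$-abundant, because $(1-5\alpha)(1+\eps)\ge1+\eps/2$.

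By Proposition \ref{dense}, the sets $B_i=\Pi(S_i)$, $i=1,2,3$, have density at least some $\beta=\beta(C,\eta,\eps)$. Let $l$ and $\rho$ be given by Lemma \ref{bohr}. Choose $P>l$ and $\delta$ so that Proposition \ref{torus} holds with parameters $C,l,\alpha\eta/2,\eps/2,\rho$. Lemma \ref{bohr} now provides $\chi$ and $g_0$.

Given $g\in G$, Proposition \ref{torus} yields $s\in\Pi(S_0)$ with $\chi(s)$ within $\rho$ of $\chi(g)-\chi(g_0)$. Then $s^{-1}g\in B_1B_2B_3$. Thus every $g\in G$ is a subproduct of $S$ which uses no term of $S_4$. Finally, $S_4$ is nonempty because $G$ is nontrivial. Taking $g$ to be the inverse of one of its terms shows that $S$ is not product-one free.
\end{proofof}

\section{Proof of Theorem \ref{main}}

We begin with the lower bounds. Given a tower, take $m_i-1$ terms from $\varphi_i^{-1}(1)$ for each $i$. For a nonempty submultiset, let $i$ be the highest level that it uses. Any product of its terms lies in $H_i$, and its image under $\varphi_i$ is the number of terms from level $i$. This number is nonzero modulo $m_i$, so the multiset is product-one free. If $|H_0|\ge e(G)$, then each $\varphi_i^{-1}(1)$ has at least $m_i$ elements. These fibers are pairwise disjoint, so all terms can be chosen distinct.

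For the upper bounds we may assume that $\eps<1$ and that $G$ is nontrivial. Put
$$C=2/\eps,\qquad N=\max\{e(G),|G|^{\eps/2}\},\qquad\eta=\frac{\eps}{6C}.$$
Then $G$ is a $(C,N)$-group. Let $P$ and $\delta$ be given by Proposition \ref{cover} with parameters $C,\eta,\eta$. Since $N\ge P$, increasing $P$ allows us to assume that $N$ is large.

We treat both constants together. Either let $S$ be a multiset and $h=1$, or let $S$ be a set and $h=\delta e(G)$. Suppose that
$$|S|>\dd^*_h(G)+\eps N.$$
We show that $S$ is not product-one free.

Apply Lemma \ref{descent} with the function $w(K)=(1+\eta)\dd^*_h(K)$, which is nondecreasing under inclusion. By \eqref{towerbound}, the resulting subgroup $H$ satisfies
$$|S\setminus H|\le\dd^*_h(G)+6C\eta N<|S|.$$
So $T=S\cap H$ is nonempty. If $H$ is trivial, then $S$ contains the identity and we are done. Assume that $H$ is nontrivial. By the monotonicity of $w$, the multiset $T$ is $\eta$-generating in $H$.

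We claim that $T$ is $(\eta,\delta)$-abundant in $H$. Let $\psi:H\to(\Z/m)^j$ be a surjection which takes the same value on at least $\delta N$ terms of $T$, and let $K$ be its kernel. Then $|K|\ge h$. This is trivial when $h=1$. When $S$ is a set, it holds because a coset of $K$ contains at least $\delta N$ distinct elements. This is the only place where distinctness is used.

It follows that $K$ contains a tower of length $\dd^*_h(K)$ with $|H_0|\ge h$. Extend it by the subgroups $\psi^{-1}\big((\Z/m)^i\times\{0\}^{j-i}\big)$ for $i=1,\ldots,j$, each mapped to $\Z/m$ by the $i$-th coordinate of $\psi$. This shows that
$$\dd^*_h(H)\ge\dd^*_h(K)+j(m-1).$$
By the choice of $H$, and since $j\le C\log_2N$,
$$|T\setminus K|\ge(1+\eta)j(m-1)+\eta N^{9/10}\ge(1+\eta)jm.$$
This proves the claim. By Proposition \ref{cover}, $T$ is not product-one free, and hence neither is $S$.

We have shown that $\dd(G)\le\dd^*(G)+\eps N$ and $\OL(G)\le\dd^*_{\delta e(G)}(G)+\eps N+1$. Since $\eps N+1\le\eps\,e(G)+|G|^\eps$ when $P$ is large, the theorem follows. \hfill$\Box$

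\section{Proofs of Theorems \ref{linear} and \ref{egz}}

\begin{proofof}{Theorem \ref{linear}}
We may assume that $\eps\le1$. Let $C=1/\eps$ and $N=e(G)+|G|^\eps$, so that $G$ is a $(C,N)$-group. If $N$ is bounded in terms of $C$, the trivial estimate $\dd(G)<|G|\le N^C$ suffices. Otherwise put $\eta=6\eta_0(C)$, and let $S$ have more than $3C\eta N$ terms.

Lemma \ref{descent} with $w=0$ gives a subgroup $H$ in which $S\cap H$ is nonempty and $\eta$-generating. If $H$ is trivial, then $S$ contains the identity. If not, Lemma \ref{split} gives three disjoint $\eta_0$-generating parts $S_1,S_2,S_3$ of $S\cap H$. By Proposition \ref{dense}, each of $\Pi(S_1)$ and $\Pi(S_2)$ contains more than half of $H$, so $\Pi(S_1)\Pi(S_2)=H$. This product contains the inverse of a term of $S_3$, and so $S$ is not product-one free.
\end{proofof}

\begin{proofof}{Theorem \ref{egz}}
We may assume that $q>1$. Put $D=C+1$ and $N=q$. Then $G\times\Z/q$ is a $(D,N)$-group. Let $P$ and $\delta$ be given by Proposition \ref{cover} with parameters $D$, $\eta=1/(8D)$ and $\eps=1/4$. We may assume that $\delta\le1/8$ and that $P$, and hence $q$, is large. Put $L=3(4/\delta)^{2D}$.

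Replace each given term $g$ by $(g,1)\in G\times\Z/q$. It suffices to find fewer than $2q$ of these terms which are not product-one free, since the number of terms in any trivial product is divisible by $q$.

Starting from $G\times\Z/q$, pass to a subgroup of index at least $\sqrt q$ whenever one contains at least a $\delta/4$ fraction of the current terms, and discard the other terms. This can happen at most $2D$ times. We reach a subgroup $\Gamma$ and a multiset $S_1$ in $\Gamma$ with $|S_1|\ge3q$, such that every subgroup of index at least $\sqrt q$ in $\Gamma$ contains fewer than $\delta|S_1|/4$ terms.

Apply Lemma \ref{descent} to $S_1$ with $w=0$ and $\eta_1=|S_1|/(6Dq)$. We obtain $H\le\Gamma$ such that $S_2=S_1\cap H$ has at least $|S_1|/2$ terms and is $\eta_1$-generating in $H$. No term is the identity, so $H$ is nontrivial.

Now keep each term of $S_2$ independently with probability $3q/(2|S_2|)\le1$. The expected number of kept terms is $3q/2$. The expected number outside a proper subgroup $K$ of $H$ is at least $2\eta f([H:K])$. The expected number inside a subgroup of index at least $\sqrt q$ is at most $3\delta q/4$. By the Chernoff bound and a union bound as in Lemma \ref{split}, there is an outcome $T$ such that $7q/5\le|T|<2q$, the multiset $T$ is $\eta$-generating in $H$, and every subgroup of index at least $\sqrt q$ in $H$ contains fewer than $\delta q$ terms of $T$.

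We check that $T$ is $(1/4,\delta)$-abundant. Let $\psi:H\to(\Z/m)^j$ be surjective. If $m<\sqrt q$, then
$$|T\setminus\ker\psi|\ge\eta q^{9/10}\ge5jm/4,$$
because $j\le D\log_2q$. If $m\ge\sqrt q$ and $j=1$, then
$$|T\setminus\ker\psi|\ge(7/5-\delta)q\ge5m/4.$$
If $m\ge\sqrt q$ and $j\ge2$, then every fiber of $\psi$ lies in the preimage of a cyclic subgroup. This preimage has index at least $\sqrt q$, so no fiber contains $\delta q$ terms and there is nothing to check.

By Proposition \ref{cover}, $T$ is not product-one free, as required.
\end{proofof}

\end{document}
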